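\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\emphdef}[1]{\textbf{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Flipping to the Intrinsic Delaunay Triangulation of a Mesh\\ in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The usual way to compute the intrinsic Delaunay triangulation of a mesh is to flip non-Delaunay edges until none is left. In the plane this takes $O(n^2)$ flips. On polyhedral surfaces the algorithm has been known to terminate since 2001, but no polynomial bound was known, even for meshes in $\mathbb R^3$.

We prove that on a mesh of $n$ triangles and aspect ratio $r$ the algorithm performs $O(n^2\log^2 r)$ flips, whatever the genus and whatever the order of the flips. The exponent of $n$ is optimal. For an arbitrary gluing of Euclidean triangles the bound has one more factor, the number of times an input edge winds around a flat annulus. This number is at most linear in the happiness of the input. It is also, up to an additive constant, a lower bound on the length of every flip sequence that reaches a Delaunay triangulation. Finally, we show that the planar bound does not extend to surfaces: on some triangulations of bounded happiness the algorithm can perform $\Omega(n^2\log r)$ flips, with $\log r$ as large as $\Theta(n)$.
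\end{abstract}

\section{Introduction}

Gluing Euclidean triangles along sides of equal length produces a \emph{polyhedral surface} together with a \emph{triangulation} of it. The main examples are the \emph{meshes}, whose triangles are flat triangles of $\mathbb R^3$. An edge of a triangulation is \emph{illegal} if the two angles opposite to it sum to more than $\pi$, and a triangulation without illegal edges is an (intrinsic) \emph{Delaunay triangulation}. The two triangles incident to an illegal edge unfold to a convex quadrilateral. A \emph{Delaunay flip} replaces the edge by the other diagonal of this quadrilateral, which changes neither the surface nor the set of vertices. The \emph{flip algorithm} performs Delaunay flips, in any order, as long as it can.

This paper bounds the number of flips. Our main contribution is that on meshes this number is quadratic, up to the squared logarithm of the aspect ratio. On general triangulations we identify the one phenomenon that can make it much larger. Our second contribution is a family of examples on which the flip algorithm is asymptotically slower than in the plane although this phenomenon is absent.

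\subsection{Related works}

In the plane the flip algorithm is due to Lawson~\cite{lawson}. A flipped edge never comes back, and an edge is determined by its endpoints, so there are $O(n^2)$ flips~\cite{edelsbrunner}. This is tight~\cite{hnu}. On a surface two vertices can be joined by infinitely many geodesics, and even termination is not obvious. Delaunay triangulations of polyhedral surfaces were studied by Rivin~\cite{rivin}. Termination was established by Indermitte, Liebling, Troyanov, and Cl\'emen\c{c}on~\cite{iltc}, see also Bobenko and Springborn~\cite{bs}, by a finiteness argument.

The flip algorithm has since become a basic routine of geometry processing~\cite{fisher,navigating,course}, and it is fast in experiments. Its complexity has remained unknown. This was a motivation for Liu, Xu, Fan, and He~\cite{liu} to compute the Delaunay triangulation of a mesh from a geodesic Voronoi diagram instead, in $O(n^2\log n)$ time. The bounds on flips that we know of concern surfaces without singularities. Despr\'e, Schlenker, and Teillaud~\cite{dst} treat flat tori and hyperbolic surfaces, and Dubois~\cite{tori} gives a tight bound for flat tori. These bounds are quadratic in $n$, but they grow polynomially with the lengths in the input, and their constants depend on the surface.

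L\"offler, Ophelders, Silveira, and Staals~\cite{portalgons} call a gluing of polygons a \emph{portalgon}. They measure its quality by its \emph{happiness}, the largest number of visits of a shortest path to a polygon. We use the \emph{segment-happiness} $h$ of Dubois~\cite{dubois}, taken here as the largest number of crossings between a shortest path and an edge (and as $1$ if there is none). For triangulations the two parameters agree up to a constant factor. Dubois~\cite{dubois} computes the Delaunay triangulation in $O(n^2h\log(nh))$ time by propagating waves. After a remeshing step he obtains $O(n^3\log^2 n\cdot\log^4 r)$ time on every input, where the \emph{aspect ratio} $r$ is the length of the longest edge divided by the smallest height of any triangle. He also points out that no polynomial in $n$ and $\log r$ bounds the flip algorithm on all inputs. Which inputs are to blame, and whether meshes are among them, was left open.

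\subsection{Our results}

Surfaces are closed and orientable, and the constants in $O(\cdot)$ are absolute. An edge of a mesh is a straight segment of $\mathbb R^3$, hence a shortest path of the surface. This is the only property of meshes that we use.

\begin{theorem}\label{thm:mesh}
Let $T$ be a triangulation with $n$ triangles and aspect ratio $r$ whose edges are shortest paths, for example a mesh. Every sequence of Delaunay flips starting from $T$ has length $O(n^2\log^2 r)$.
\end{theorem}

The theorem extends to meshes with boundary and to non-orientable meshes. Indeed, edges remain shortest paths when we double the surface along its boundary and pass to the orientation cover. On a real RAM a flip takes constant time, including the update of the list of illegal edges, so the bound is also a bound on the running time. If the vertices of the mesh have $B$-bit integer coordinates, then $\log r=O(B)$ and there are $O(n^2B^2)$ flips.

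For general triangulations we need one more parameter. A \emph{collar} is a maximal piece of cylinder or of truncated cone that is immersed in the surface and avoids the vertices. The \emph{winding} $w(T)$ is the largest number of turns that an edge of $T$ makes around a collar while going once from one boundary of the collar to the other (Section~\ref{sec:collars}).

\begin{theorem}\label{thm:main}
Let $T$ be any triangulation with $n$ triangles and aspect ratio $r$. Every sequence of Delaunay flips starting from $T$ has length $O(n^2\,(1+w(T))\log^2 r)$.
\end{theorem}

The winding is bounded by several more familiar quantities (Appendix~\ref{app:winding}):

\begin{lemma}\label{lem:winding}
Let $T$ be a triangulation of aspect ratio $r$ and segment-happiness $h$.
\begin{enumerate}
\item[(a)] If the edges of $T$ are shortest paths, then $w(T)\le 1/2$.
\item[(b)] $w(T)\le 2h+2$ and $w(T)\le r$.
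\item[(c)] If some $k$ flips, Delaunay or not, transform $T$ into a Delaunay triangulation, then $w(T)\le k+3/2$.
\end{enumerate}
\end{lemma}

Theorem~\ref{thm:mesh} follows from Theorem~\ref{thm:main} and (a). By (b) the flip algorithm always runs in $O(n^2h\log^2 r)$ time, which matches the wave algorithm of~\cite{dubois} up to logarithmic factors. By (c) the worst order of Delaunay flips is within a factor $O(n^2\log^2 r)$ of the best possible flip sequence. So when the flip algorithm is not polynomial in $n$ and $\log r$, no algorithm that flips one edge at a time is.

The following lower bounds are proved in Appendix~\ref{app:lower}. The first one is a simple twisted torus, of the kind already considered in~\cite{dst,tori}. The second one is new.

\begin{theorem}\label{thm:lower}
Let $m,k\ge 1$ be integers.
\begin{enumerate}
\item[(a)] Some triangulation with $2m$ triangles, segment-happiness $O(k)$, and aspect ratio $O(k^2m^2)$ admits a sequence of $km^2$ Delaunay flips.
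\item[(b)] Some triangulation with $4(m+k)$ triangles, segment-happiness $O(1)$, and aspect ratio $\Theta(16^k m)$ admits a sequence of $km^2$ Delaunay flips.
\end{enumerate}
\end{theorem}

By (a) the bound $O(n^2h\log^2 r)$ is optimal up to its logarithms. For $\log m\le k\le m$, part (b) gives $\Omega(n^2\log r)$ flips, and for $k=m$ it gives $\Omega(n^3)$ flips. So at most one of the two logarithms of Theorem~\ref{thm:main} can be removed. We do not claim that these examples are meshes. For meshes the best lower bound we know is the planar $\Omega(n^2)$, and we leave open whether there is a polynomial upper bound in $n$ alone.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Fix a sequence of Delaunay flips $T=T_0,T_1,T_2,\dots$, which we may assume finite. As in the plane, the edges created by the flips are all distinct (Lemma~\ref{lem:gain}). To count them we need a substitute for the pair of endpoints. Informally, a \emph{bundle} is a set of edges of nearly the same length that start in a common narrow sector and end in a common narrow sector, where the two sectors contain no vertex and are long enough to overlap. Our key technical result is:

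\begin{proposition}\label{prop:bundles}
The created edges can be partitioned into $O(n^2\log^2 r)$ bundles.
\end{proposition}

A vertex can see other vertices in exponentially many directions, so the difficulty is to show that few sectors are ever used. In Section~\ref{sec:bundles} we prove that the edges at a vertex cannot repeatedly move from one sector to another unless some circumcircle shrinks by a constant factor. We then show, by an argument that does not involve flips, that a large bundle must spiral around a collar (Section~\ref{sec:analysis}):

\begin{proposition}\label{prop:spiral}
Every bundle of $K\ge 6$ edges contains an edge of winding at least $(K-5)/2$.
\end{proposition}

Finally, Delaunay flips can undo such spirals but cannot create them (Section~\ref{sec:collars}):

\begin{proposition}\label{prop:nowind}
For every $t$ we have $w(T_t)\le w(T_0)+5$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
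By Propositions~\ref{prop:spiral} and~\ref{prop:nowind}, each of the $O(n^2\log^2 r)$ bundles of Proposition~\ref{prop:bundles} has at most $2w(T)+15$ edges. Each flip creates a different edge.
\end{proof}

\section{Preliminaries}

Logarithms are in base two. The aspect ratio is at least $2/\sqrt3$, so $\log r=\Omega(1)$. We fix a sufficiently small absolute constant $\eps>0$. The constants in $O(\eps)$ do not depend on it.

\subsection{Triangulations, flips, and immersions}

Let $S$ be the surface, and let $V$ be the vertex set of $T_0$. It contains all the singularities of $S$, and possibly other points. All our triangulations have vertex set $V$, and they may have loops and multiple edges. An \emphdef{edge} is an edge of such a triangulation. In particular it is a geodesic that does not cross itself and meets $V$ only at its ends.

A \emphdef{flip} exchanges the diagonals of a strictly convex quadrilateral formed by two distinct triangles. An illegal edge $ac$, with incident triangles $abc$ and $acd$, can always be flipped. Indeed the two triangles are distinct, since the angles opposite to two equal sides of one triangle are acute, and the angles of $abcd$ at $a$ and $c$ sum to less than $\pi$. In this situation the inscribed angle theorem gives two standard facts.
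\begin{enumerate}
\item[(F1)] Every disk with $a$ and $c$ on its boundary contains $b$ or $d$ in its interior.
\item[(F2)] The flip increases the angle opposite to each side of $abcd$. For example $\angle adb>\angle acb$.
\end{enumerate}

An \emphdef{immersion} is an orientation-preserving local isometry from a flat region to $S\setminus V$. Two immersions of a connected region that agree along a segment are equal.

We parametrize the \emphdef{directions} at a vertex by a real angle that increases clockwise. Angles that differ by the total angle at the vertex represent the same direction. In the plane, direction $0$ points upward, and the \emphdef{height} of a point is its second coordinate. A \emphdef{corner} of a triangulation is the closed interval of directions between two consecutive edges at a vertex. There are $3n$ corners, each of length less than $\pi$.

\subsection{Chords and gains}

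Let $\xi$ be a direction at a vertex $b$. Draw in the plane the triangle of a corner of $T_t$ that contains $\xi$. We denote by $\chi_t(\xi)$ the length of the \emphdef{chord} of its circumcircle that leaves $b$ in direction $\xi$. If $\xi$ is the direction of an edge of $T_t$, then $\chi_t(\xi)$ is the length of this edge. On a corner we have $\chi_t(\xi)=2R\sin(\xi-\xi_0)>0$, where $R$ is the circumradius. So $\chi_t$ is concave on each corner, and for $\xi_1<\xi<\xi_2$ in one corner
\begin{equation}\label{eq:interp}
\chi_t(\xi)=\frac{\sin(\xi_2-\xi)\,\chi_t(\xi_1)+\sin(\xi-\xi_1)\,\chi_t(\xi_2)}{\sin(\xi_2-\xi_1)}.
\end{equation}

The \emphdef{gain} of a flip is the amount by which it decreases the sum of $\log R$ over the triangles. It is classical that Delaunay flips lower the lift of a triangulation to the paraboloid~\cite{edelsbrunner} and decrease sums of circumradii~\cite{musin}. We need the following quantitative link between these two facts.

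\begin{lemma}\label{lem:gain}
The flip from $T_t$ to $T_{t+1}$ has gain $\delta>0$. We have $\chi_{t+1}\le\chi_t\le 2^{\delta}\chi_{t+1}$, and $\chi_{t+1}=\chi_t$ outside the six corners of the two removed triangles. The flipped edge never reappears.
\end{lemma}

\begin{proof}
Let the flip replace $ac$ by $bd$, and let these diagonals meet at $x$ with angle $\theta$. Put $\lambda=|xa||xc|/(|xb||xd|)$. The chord of the circle $abc$ from $b$ through $x$ has length $|bx|+\lambda|xd|$. As $d$ is inside this circle, $\lambda>1$. The chord of the circle $abd$ from $a$ through $x$ has length $|ax|+|xc|/\lambda$. The same holds at $d$ and at $c$. So $\chi_t/\chi_{t+1}$ lies in $(1,\lambda]$ in the directions of the diagonals, and it equals $1$ in the directions of the sides. By~\eqref{eq:interp} it lies in $[1,\lambda]$ in between. In the direction of $ac$ the chord is from now on shorter than $|ac|$, so this edge does not reappear.

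A circumradius is the product of the three sides divided by four times the area. If $\Pi$ is the product of the four sides of $abcd$, this gives
\[
R_{abc}R_{acd}=\frac{\Pi}{4|xb||xd|\sin^2\theta},\qquad R_{abd}R_{bcd}=\frac{\Pi}{4|xa||xc|\sin^2\theta}.
\]
Hence $\delta=\log\lambda$.
\end{proof}

\begin{lemma}\label{lem:total}
Let $H$ be the smallest height of a triangle of $T_0$. Every edge of every $T_t$ has length in $[H,Hr^2]$. The gains of all the flips sum to at most $2n\log r$.
\end{lemma}

\begin{proof}
A geodesic leaving a vertex meets no vertex before it reaches the opposite side of a triangle of $T_0$. So all edges have length at least $H$, and all circumradii are at least $H/2$. A circumdiameter is the product of two sides divided by a height, so in $T_0$ it is at most $(Hr)^2/H$. This bounds the sum of the gains. It also bounds the lengths, because $\chi_t\le\chi_0$.
\end{proof}

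\subsection{Sectors and bundles}

A \emphdef{sector} is a closed interval of directions at a vertex. It may wrap around the vertex several times. It is \emphdef{empty at scale} $s$ if no geodesic leaving the vertex in one of these directions meets a vertex at a distance in $(0,2s/3]$. The corresponding circular sector of the plane, of radius $2s/3$ and without its apex, is then immersed in $S$.

A \emphdef{bundle} is a set of distinct edges, each with an orientation, such that the following holds for some $s>0$. The lengths of the edges lie in $[s,(1+\eps)s]$. Their directions at their first endpoints lie in a common sector, and so do their directions at their last endpoints. Both sectors have angle at most $2\eps$ and are empty at scale $s$.

\section{Collars and winding}\label{sec:collars}

Consider a strip $\{(y,\psi): y_0<y<y_1,\ \psi\in\mathbb R\}$ with one of two flat metrics: the \emph{cylindrical} metric $dy^2+d\psi^2$, or, if $y_0>0$, the \emph{conical} metric $dy^2+y^2d\psi^2$. So $(y,\psi)$ are Cartesian or polar coordinates. A \emphdef{collar} is an immersion of such a strip that is periodic in $\psi$, with a given period $\omega>0$, and whose continuous extension maps some point of each of the two boundary curves to a vertex.

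A \emphdef{traversal} is a straight segment that runs through the open strip from the boundary $y=y_0$ to the boundary $y=y_1$. Let $\Delta\psi$ be the signed variation of $\psi$ along it. The \emphdef{winding} of the traversal is $|\Delta\psi|/\omega$. The winding of an edge is the supremum of the windings of the traversals, of all collars, that are mapped into this edge, or $0$ if there is none. The winding $w(T)$ is the largest winding of an edge of $T$.

Fix a collar. Choose $\psi$ so that $u=(y_0,0)$ is mapped to a vertex, and choose points $v_k=(y_1,\psi_k)$, with $\psi_k=\psi_0+k\omega$ for $k\in\mathbb Z$, that are mapped to a vertex. Measure the directions $\xi$ at $u$ from the direction of increasing $y$, positively toward increasing $\psi$. For $|\xi|<\pi/2$, the segment leaving $u$ in direction $\xi$ is a traversal, and its $\Delta\psi$ is an odd increasing function of $\xi$. Let $\rho(\xi)$ be its length. The function $\sigma(\xi)=\cos\xi/\rho(\xi)$ is even, and it decreases strictly with $|\xi|$.

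A \emphdef{spoke} is an edge leaving $u$ in a direction $\xi$ with $|\xi|<\pi/2$. It begins with the traversal in this direction. The \emphdef{score} of a triangulation with chord function $\chi$ is the maximum of $\cos\xi/\chi(\xi)$ over $|\xi|\le\pi/2$.

\begin{lemma}\label{lem:spokes}
\begin{enumerate}
\item[(a)] For two traversals mapped into edges of one triangulation, the values of $\Delta\psi$ differ by at most $\omega$.
\item[(b)] Every triangulation has a spoke, and two triangulations related by a flip share a spoke.
\item[(c)] A triangulation of score at least $\sigma(\xi)$ has a spoke whose direction lies in $[-|\xi|,|\xi|]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write the traversals as graphs $\psi=f(y)$ and $\psi=f'(y)$. Edges do not cross, so on $(y_0,y_1)$ the function $f-f'$ is either constant or avoids $\omega\mathbb Z$.

(b) The angles of the triangles, and those of the flipped quadrilateral, are less than $\pi$.

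(c) On each corner the function $\cos\xi/\chi(\xi)$ is a quotient of two sinusoids, hence monotone. It vanishes at $\pm\pi/2$. So the score is attained at the direction $\xi'$ of a spoke. This spoke has length $\chi(\xi')\ge\rho(\xi')$, so $\sigma(\xi')\ge\sigma(\xi)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nowind}]
Let $w=w(T_0)$. Suppose that an edge of $T_t$ contains a traversal of some collar with $\Delta\psi>(w+5)\omega$. The case of negative $\Delta\psi$ is symmetric. By Lemma~\ref{lem:spokes}(a) all the spokes of $T_t$ have $\Delta\psi>(w+4)\omega$. Choose $k$ with $(w+1)\omega\le\psi_k<(w+2)\omega$. Then $v_{k-1},\dots,v_{k+2}$ are reached from $u$ by traversals, with directions $0\le\xi_{k-1}<\dots<\xi_{k+2}<\pi/2$. The spokes of $T_0$ have directions less than $\xi_k$, and those of $T_t$ have directions greater than $\xi_{k+2}$.

Let $t'\le t$ be the first time at which some spoke has direction at least $\xi_k$. We claim that $T_{t'}$ has score at least $\sigma(\xi_{k+2})$. The score never decreases, by Lemma~\ref{lem:gain}, so the claim contradicts Lemma~\ref{lem:spokes}(c) applied to $T_t$.

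By Lemma~\ref{lem:spokes}(b), $T_{t'}$ also has a spoke of direction less than $\xi_k$. So $\xi_k$ lies in a corner bounded by two spokes. By Lemma~\ref{lem:spokes}(a) their directions lie in $[\xi_{k-1},\xi_{k+1}]$. Draw the triangle of this corner in the plane, together with the traversals from $u$. Its side opposite to $u$ meets the closed segment $uv_k$, because $v_k$ is mapped to a vertex. Let $\Lambda$ be the line tangent to the curve $y=y_1$ at $v_k$. One endpoint of the opposite side then lies on $\Lambda$ or on the same side of $\Lambda$ as $u$. Let $\xi$ and $\ell$ be the direction and the length of the spoke to this endpoint. The score is at least $\cos\xi/\ell$.

In the cylindrical case $\ell\le\rho(\xi)$, and the claim follows. In the conical case put $\iota_j=\xi_j-\psi_j$ and $D_j=y_1-y_0\cos\psi_j$. Thus $\iota_j$ is the angle between $uv_j$ and the radius through $v_j$, and $D_j=\rho(\xi_j)\cos\iota_j$ is the distance from $u$ to the tangent at $v_j$. The law of sines gives $y_1\sin\iota_j=y_0\sin\xi_j$. So for $k-1\le j\le k+2$ both $\iota_j$ and $D_j$ are non-negative and increase with $j$. Therefore
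\[
|\xi-\psi_k|\le\iota_{k+1}+\omega\le\xi_{k+1}+\omega\le\xi_{k+2}.
\]
Our choice of the spoke means that $\ell\cos(\xi-\psi_k)\le D_k$. Hence
\[
\frac{\cos\xi}{\ell}\ge\frac{\cos\xi_{k+1}\cos(\iota_{k+1}+\omega)}{D_k}
\ge\frac{\cos(\xi_{k+1}+\omega)\cos\iota_{k+1}}{D_k}
\ge\frac{\cos\xi_{k+2}\cos\iota_{k+2}}{D_{k+2}}=\sigma(\xi_{k+2}),
\]
where the two numerators of the middle inequality differ by $\sin\omega\sin\psi_{k+1}\ge0$.
\end{proof}

\section{Partitioning the edges into bundles}\label{sec:bundles}

By Lemma~\ref{lem:total} the lengths of the created edges are covered by $O(\log r)$ disjoint intervals of the form $[s,(1+\eps)s)$. In this section we fix one of them, and we partition the corresponding edges into $O(n^2\log r)$ bundles. We rescale so that $s=1$, and ``empty'' means empty at scale $1$.

\subsection{The crossings of a future edge}

Let $g'$ be an oriented edge that does not belong to $T_t$. Draw it in the plane as a vertical segment from the origin $b$ up to a point $d$, and unfold along it the triangles of $T_t$ that it visits. The \emphdef{crossings} $e_1,e_2,\dots$ are the unfolded copies of the edges that it crosses, in order. Each crossing $e$ has a left end $p$ and a right end $q$. Let $\zeta(e)\in(-\pi,0)$ be the direction from $q$ to $p$.

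Two consecutive crossings are sides of one triangle, so they share their left end or their right end. We define $\tau(e_1)\in(-\pi,0)$ as the direction from $b$ to the left end of $e_1$, and
\[
\tau(e_{k+1})=
\begin{cases}
\tau(e_k) & \text{if $e_k$ and $e_{k+1}$ share their left end,}\\
\tau(e_k)+\zeta(e_{k+1})-\zeta(e_k) & \text{if they share their right end.}
\end{cases}
\]
In the second case the increment is the angle of the triangle at the shared end, so it is positive.

\begin{lemma}\label{lem:tau}
If a crossing $e$ survives a Delaunay flip, then $\tau(e)$ does not decrease.
\end{lemma}

\begin{proof}
The surviving crossings cut $g'$ into pieces, and $\tau(e)$ is a sum of contributions of the pieces before $e$. Only the pieces that lie in the flipped quadrilateral $Q$ matter. Consider such a piece that joins two sides of $Q$. If it has one vertex of $Q$ on its left, it contributes $0$. If it has one vertex on its right, it contributes the angle of $Q$ at this vertex. Neither value depends on the diagonal. If it has two vertices on each side, it contributes the angle opposite to the side of $Q$ on its left, and this angle increases by (F2).

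Finally consider the first piece, and suppose that it lies in $Q=bpvq$, listed clockwise. If it ends on $pv$, it contributes the direction of $bp$. If it ends on $vq$, it contributes the direction of $bp$ plus the angle opposite to $pv$, for either diagonal. Again (F2) concludes.
\end{proof}

\subsection{Passing a vertex}

The next lemma is the heart of the proof. Suppose that the long edges at $b$ get from one side of a vertex to the other. Then in the meantime $b$ must have had a substantially shorter edge in almost the same direction.

\begin{lemma}\label{lem:passing}
Let $\xi<\xi'\le\xi+\eps$ be directions at a vertex $b$, and let $i\le j$. Assume that $\xi$ is the direction of an edge $g$ of $T_i$, that $\xi'$ is the direction of an edge $g'$ of $T_j$, that $\chi_j\ge1-\eps$ on $[\xi,\xi']$, and that the sector $[\xi,\xi']$ is not empty. Then some $T_t$ with $i\le t<j$ has a corner $[\kappa,\kappa']$ at $b$ such that
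\[
\xi'-6(\xi'-\xi)<\kappa<\xi'<\kappa'\qquad\text{and}\qquad\chi_t(\kappa)\le0.85.
\]
\end{lemma}

The proof shrinks a disk while keeping a point of its boundary fixed, a familiar move in the theory of Delaunay triangulations. We repeat it along the flip sequence, and we use $\tau$ to keep track of a tangent of the disk.

\begin{proof}
Draw $g'$ as above, so that $\xi'=0$ and $\xi=-\phi$ with $0<\phi\le\eps$. By Lemma~\ref{lem:gain} we also have $\chi_i\ge1-\eps$ on the sector.

\emph{The first crossing.} Among the vertices hit by the geodesics that leave $b$ in the sector, let $z$ be one of smallest height. Its height is at most $2/3$. It lies neither on $g$ nor on $g'$, which are longer. The triangle formed by the part of the sector below $z$ is immersed, except for its apex $b$. Corners are smaller than $\pi$, so some edge of $T_i$ leaves $z$ downward into this triangle. This edge does not cross $g$. It does not end at $b$, because $\chi_i\ge1-\eps$ on the sector. So it crosses $g'$. Thus $g'$ is not in $T_i$, and it has a crossing $e$ whose left end is $z$, with $\zeta(e)\in(-\pi/2,0)$. As $g$ belongs to $T_i$, we have $\tau(e)\ge\tau(e_1)\ge-\phi$.

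\emph{The first disk.} Consider any crossing $f$, with left end $p$ and right end $q$, and any $\eta\in(\zeta(f),\zeta(f)+\pi)$. Let $D(f,\eta)$ be the closed disk whose boundary passes through $p$ and $q$ and, oriented clockwise, has direction $\eta$ at $p$. The direction of the boundary at $q$ is $2\zeta(f)-\eta$.

Let $D_0=D(e,4\phi)$. It lies below the line through $z$ of direction $4\phi$. This line meets $g'$ at height at most $\frac23(1+\tan\phi/\tan4\phi)\le\frac56$. Therefore
\begin{equation}\label{eq:low}
\text{every point of $D_0$ on the vertical axis or to its left has height at most $5/6$.}
\end{equation}
In particular $d\notin D_0$.

\emph{The invariant.} From time $i$ on, we maintain a crossing $f$ and a number $\eta$ such that
\begin{equation}\label{eq:invariant}
D(f,\eta)\subseteq D_0\qquad\text{and}\qquad\eta\le2\tau(f)+6\phi .
\end{equation}
Initially $(f,\eta)=(e,4\phi)$. A flip that does not remove $f$ preserves~\eqref{eq:invariant}, by Lemma~\ref{lem:tau}. Suppose that the next flip removes $f$. By (F1), one of the two unfolded triangles incident to $f$ has its third vertex $x$ in the interior of $D(f,\eta)$. This vertex is not the endpoint $d$ of $g'$. If it is the starting point $b$ of $g'$, we stop. Otherwise this triangle has a second crossing $f'$, which joins $x$ to an end of $f$ and survives the flip. Shrink the disk by a homothety centered at the common end of $f$ and $f'$, until $x$ is on its boundary.

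If the common end is the left one, the new disk is $D(f',\eta)$, and $\tau(f')=\tau(f)$. If it is the right one, the tangent there is unchanged, so the new disk is $D(f',\eta')$ with
\[
\eta'-\eta=2(\zeta(f')-\zeta(f))=2(\tau(f')-\tau(f)).
\]
These relations hold for real numbers, and not only modulo $2\pi$. To see this, move the other end of $f$ straight to $x$: it stays in the disk and on the same side of $g'$. So in both cases~\eqref{eq:invariant} holds for $f'$, and it still holds after the flip.

\emph{The end.} At time $j$ the edge $g'$ has no crossing, so we stop at some time $t<j$. Then $f$ is the first crossing. Let $p$ be its left end. The direction $\kappa=\tau(f)$ of the edge $bp$ is the left end of the corner of $T_t$ that contains $\xi'$. Since $b$ lies in the interior of $D(f,\eta)$, the direction from $b$ to $p$ is less than $\eta$. With~\eqref{eq:invariant} this gives $\kappa<2\kappa+6\phi$, that is $\kappa>-6\phi$. Finally $p\in D_0$, so~\eqref{eq:low} gives $\chi_t(\kappa)=|bp|\le\frac56/\cos6\phi\le0.85$.
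\end{proof}

\subsection{Markers}

Two directions at a vertex are \emphdef{linked} if they bound an empty sector of angle at most $\eps$. We go through the flip sequence and select some directions, called \emphdef{markers}. Once selected, a marker $\xi$ is \emphdef{alive} as long as $\chi_t(\xi)\ge1-\eps$. By Lemma~\ref{lem:gain} a dead marker stays dead.

Whenever a flip creates an edge of length in $[1,1+\eps)$, we consider its two ends in turn. If the direction of the end is linked to a marker that is alive, we assign the end to such a marker. Otherwise we select this direction as a new marker, and we assign the end to it. Thus two markers that are alive at the same time are never linked.

\begin{lemma}\label{lem:markers}
At every time $t$, each corner of $T_t$ contains $O(1)$ markers that are alive.
\end{lemma}

\begin{proof}
It suffices to show that no interval of length $\eps$ in a corner contains five of them. Otherwise, by the Erd\H{o}s--Szekeres theorem, three of them were selected in increasing or in decreasing order of direction. Up to reversing the orientation of $S$, these are $\xi_1<\xi_2<\xi_3$, selected at times $i_1\le i_2\le i_3\le t$. As $\chi_t$ is concave on the corner, we have $\chi_t\ge1-\eps$ on $[\xi_1,\xi_3]$. The same holds at all earlier times.

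The markers are not linked, so Lemma~\ref{lem:passing} applies to $[\xi_1,\xi_2]$ and to $[\xi_2,\xi_3]$. It provides times $t_1<i_2\le t_2<i_3$ and directions $\kappa_1,\kappa_2$ with $\chi_{t_1}(\kappa_1)\le0.85$ and $\chi_{t_2}(\kappa_2)\le0.85$. These directions cannot lie in $[\xi_1,\xi_3]$, so both are less than $\xi_1$. Let $\kappa=\max(\kappa_1,\kappa_2)$. Since $\kappa\ge\kappa_2$, the directions $\kappa<\xi_1<\xi_2$ lie in one corner of $T_{t_2}$. Since $\kappa\ge\kappa_1$, we have $\xi_2-\kappa\le6(\xi_2-\xi_1)\le6\eps$. Chords never grow, so $\chi_{t_2}(\kappa)\le0.85$ and $\chi_{t_2}(\xi_2)\le\chi_{i_2}(\xi_2)\le1+\eps$. Now~\eqref{eq:interp} gives
\[
\chi_{t_2}(\xi_1)\le\tfrac16\cdot0.85+\tfrac56+O(\eps)=0.975+O(\eps)<1-\eps,
\]
a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bundles}}

\begin{proof}[Proof of Proposition~\ref{prop:bundles}]
By Lemma~\ref{lem:markers}, $O(n)$ markers are alive at any time. A marker has chord at least $1$ when it is selected. So if it dies, then the flips performed while it was alive have decreased the logarithm of its chord by more than $\eps$. By Lemmas~\ref{lem:gain} and~\ref{lem:markers}, a flip of gain $\delta$ decreases this logarithm for $O(1)$ markers that are alive, by at most $\delta$ each. By Lemma~\ref{lem:total} there are thus $O(n\log r)$ markers in total.

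Orient the created edges of length in $[1,1+\eps)$ arbitrarily, and group them according to the ordered pair of markers to which their ends are assigned. Each group is a bundle. The two markers of a group are both alive when the later one is selected. So there are $O(n\log r)\cdot O(n)$ groups. It remains to sum over the $O(\log r)$ intervals of lengths.
\end{proof}

\section{Analysis of a bundle}\label{sec:analysis}

In this section we prove Proposition~\ref{prop:spiral}. Fix a bundle of $K\ge6$ edges, rescaled so that $s=1$. For each of its edges fix representatives of its two end directions in the two sectors. Let $g$ be the edge with the smallest direction at the first endpoint. Draw $g$ as a vertical segment $A$ from the origin $b$ up to a point $d$, and attach the two empty sectors at $b$ and at $d$. Every other edge of the bundle leaves $b$ to the right of $A$.

\begin{lemma}\label{lem:sides}
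Every other edge $g'$ of the bundle leaves $d$ to the left of $A$.
\end{lemma}

\begin{proof}
Otherwise the rays along which $g'$ leaves $b$ and $d$ meet at a point $z$. Every point of the thin triangle $bdz$ is within distance $1/2+O(\eps)$ of $b$ or of $d$, so the two sectors cover this triangle. Their immersions agree where they overlap. So both $bz$ and $dz$ are mapped into $g'$, and $g'$ crosses itself at the image of $z$, which is impossible.
\end{proof}

\subsection{A periodic trapezoid}

Let $g'\ne g$ be an edge of the bundle. Draw it as a segment $G=bd'$ that starts in the sector at $b$. Attach a copy of the second sector at $d'$, and draw $g$ once more, as a segment $B=b'd'$ that ends in this copy. By Lemma~\ref{lem:sides}, $B$ lies to the right of $G$. So $A$, $G$, and $B$ form a zigzag, with $|bb'|=O(\eps)$ and $|dd'|=O(\eps)$. Let $W(g')$ be the closed trapezoid between $A$ and $B$ and between the heights $0.35$ and $0.65$. Its part to the left of $G$ lies in the sector at $b$, and its part to the right of $G$ lies in the sector at $d'$. So it is immersed in $S$.

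A \emphdef{strand} is a maximal segment of the trapezoid that is mapped into $g$. The two lateral sides are strands. Since $g$ is simple and no point of the trapezoid is mapped to a vertex, the strands are disjoint, finite in number, and run from the bottom side to the top side. In particular they make angles $O(\eps)$ with the vertical. Each strand determines an orientation-preserving isometry $\mu$ of the plane, such that $\mu A$ is the oriented copy of $g$ that extends the strand.

The trapezoids $W(g')$ all have the same left side, so their immersions agree on their intersections. Their right sides therefore do not cross, and the trapezoids are nested. They are distinct, because the right side determines its isometry $\mu$, hence $d'=\mu d$, hence $g'$. From now on $g'$, $G$, and $B$ refer to the largest trapezoid $W$. Let $\varphi$ be its immersion. Let $A_0,\dots,A_N$ be its strands from left to right, and let $\mu_0=\mathrm{id},\mu_1,\dots,\mu_N=\Gamma$ be their isometries.

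The isometry $\Gamma$ maps $A$ to $B$. It is a translation or a rotation of angle $O(\eps)$, and it moves the points at distance $O(1)$ from $A$ by $O(\eps)$. For $\theta\in\mathbb R$, we denote by $\Gamma^\theta$ the isometry obtained by multiplying the vector of the translation, or the small angle of the rotation, by $\theta$.

\begin{lemma}\label{lem:root}
There is an integer $q\ge K-1$ such that $\Gamma^{1/q}$ is the isometry of a strand.
\end{lemma}

\begin{proof}
Extend $\varphi$ across $B$ to $W\cup\Gamma W$ by the rule $\varphi\circ\Gamma=\varphi$, and put $\mu_{i+N}=\Gamma\mu_i$ for all $i\in\mathbb Z$. The strands of $W\cup\Gamma W$ have isometries $\mu_0,\dots,\mu_{2N}$. For $1\le i\le N$ let $\nu_i$ be the pair formed by $\mu_{i-1}^{-1}\mu_i$ and by a sign that tells whether $\mu_iA$ points upward or downward. Extend the sequence $\nu$ to $\mathbb Z$ with period $N$.

Let $A_p$ be the right side of one of the $K-1$ trapezoids. Then $\mu_p$ moves the points of $W$ by $O(\eps)$. The immersion $\varphi\circ\mu_p^{-1}$ of $\mu_pW$ agrees with $\varphi$ on $A_p$ near height $1/2$. Walk to the right from $A_p$ along the horizontal line of height $1/2$. The two immersions agree as long as both are defined. In the first one we meet strands with isometries $\mu_p\mu_0,\dots,\mu_p\mu_N$. In the second one we meet strands with isometries $\mu_p,\dots,\mu_{2N}$. Hence $\mu_{p+i}=\mu_p\mu_i$ for $0\le i\le N$, and $p$ is a period of $\nu$.

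So $\nu$ has at least $K-1$ periods in $\{1,\dots,N\}$, and its least period is $p_0=N/q$ with $q\ge K-1$. Let $\gamma=\mu_{p_0}$. For $0\le k\le q$ we have $\gamma^k=\mu_{kp_0}$, and $\gamma^kA$ points upward. So all these powers have rotation angle $O(\eps)$. It follows that the rotation angle of $\gamma$ is that of $\gamma^q=\Gamma$ divided by $q$. Hence $\gamma=\Gamma^{1/q}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:spiral}}

If $\Gamma$ is a rotation, we use polar coordinates $(y,\psi)$ around its center, and we call \emph{foot} of a line its point closest to the center. If $\Gamma$ is a translation, we use Cartesian coordinates $(y,\psi)$ with the $\psi$-axis along its vector. In both cases $\Gamma$ preserves $y$, and we choose the sign of $\psi$ so that $\Gamma$ adds a constant $\Omega>0$ to $\psi$. Let $\omega=\Omega/q$. We will use the following observation twice. If $\Gamma$ is a rotation and the foot of a line is at distance $O(1)$ from $A$, then the line crosses its image under $\Gamma$ at distance $O(\eps)$ from the foot.

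\begin{proof}[Proof of Proposition~\ref{prop:spiral}]
\emph{The collar.} The lines of $A$ and $B$ do not meet between the heights $0.1$ and $0.9$. So if $\Gamma$ is a translation, it is not parallel to $A$. If $\Gamma$ is a rotation, the feet of these two lines are not between the heights $0.2$ and $0.8$. In both cases $y$ is strictly monotone along $A$ between the heights $0.4$ and $0.6$. For a point $x$ in this part of $A$, the arc $\{\Gamma^\theta x:0<\theta<1\}$ has length $O(\eps)$. It meets neither of the two lines, since a circle around the center meets a line in points symmetric about the foot. So it lies in $W$.

These arcs sweep a rectangle in the coordinates $(y,\theta)$, which contains all the points of $W$ between the heights $0.45$ and $0.55$. By the rule $\varphi\circ\Gamma=\varphi$, the immersion of this rectangle extends to an immersion of a whole strip $\{y_0<y<y_1,\ \psi\in\mathbb R\}$. By Lemma~\ref{lem:root} this immersion agrees with its translate by $\omega$ along a segment of $A$, hence everywhere. So it has period $\omega$. Enlarge the interval $(y_0,y_1)$ as much as possible. It remains bounded, since all points of $S$ are within bounded distance of $V$. Each boundary curve now contains a point mapped to a vertex, unless we are in the conical case and $y_0=0$.

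Prolong the middle parts of $A$, $G$, and $B$ as far as possible in the open strip. The three resulting segments have length at least $0.1$, and they are mapped into $g$, $g'$, and $g$. In the conical case none of them contains its foot. Otherwise it would be symmetric about its foot, so it would cross its translate by $\Omega$, and an edge would cross itself. If $y_0=0$, the three lines would therefore all pass through the center. This is impossible, as $G$ meets $A$ at $b$ and meets $B$ at $d'\ne b$. So in both cases we have a collar, and the three segments are traversals. Denote by $\psi_A^-,\psi_G^-,\psi_B^-$ the values of $\psi$ at their lower ends in the plane, and by $\psi_A^+,\psi_G^+,\psi_B^+$ the values at their upper ends. Note that $\psi_B^+=\psi_A^++\Omega$.

\emph{The windings.} Consider a ray from $b$ between $A$ and $G$. Its part between the heights $0.45$ and $0.55$ lies in the strip. From one end of this part to the other, $y$ varies in the same sense as on $A$, because the arcs above have length $O(\eps)$. The function $y$ is convex in the plane, and if two rays from $b$ meet a disk then so do the rays between them. Hence all these rays enter the strip through the same boundary curve, below height $0.45$, at a point that depends continuously on the ray. Every point of this curve between $\psi_A^-$ and $\psi_G^-$ is thus an entry point, and lies in the empty sector at $b$. So none of these points is mapped to a vertex, except possibly $b$ itself. But along the boundary curve a vertex occurs with period $\omega$. Hence $|\psi_G^--\psi_A^-|\le2\omega$.

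The same argument in the sector at $d'$ gives $|\psi_G^+-\psi_B^+|\le2\omega$. Therefore
\[
(\psi_G^+-\psi_G^-)-(\psi_A^+-\psi_A^-)\ge\Omega-4\omega=(q-4)\,\omega\ge(K-5)\,\omega ,
\]
and one of $g$ and $g'$ has winding at least $(K-5)/2$.
\end{proof}

\appendix

\section{Appendix: proof of Lemma~\ref{lem:winding}}\label{app:winding}

\begin{proof}[Proof of Lemma~\ref{lem:winding}]
Fix a collar, with the notation of Section~\ref{sec:collars}, and a traversal $P$ of winding $w$ that is mapped into an edge of $T$.

(a) The length of a traversal increases strictly with $|\Delta\psi|$. If $w>1/2$, moving one end of $P$ by one period gives a shorter path between the same two points of $S$.

(b) Let $P'$ be the segment from $u$ to the point $(\frac{y_0+y_1}{2},0)$. Every path of $S$ that starts at the image of this point and is shorter than $P'$ lifts to the open strip, so it does not reach a vertex. The image of $P'$ is thus a shortest path. Along $P$ the quantity $|d\psi/dy|$ does not increase with $y$, so $\psi$ varies by at least $w\omega/2$ in the half $y<\frac{y_0+y_1}2$ of the strip. Hence $P$ crosses at least $w/2-1$ translates of $P'$ by multiples of $\omega$, at distinct values of $y$. So $h\ge w/2-1$.

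For the second inequality, note that $|\Delta\psi|<\pi/2$ in the conical case, so there we may assume $\omega\le\pi$. Consider the arc of the curve $y=y_0$ from $u$ to its next translate. The segment from $u$ to a point of this arc, drawn in the plane, gets longer as the point advances. Geodesics leaving a vertex meet no vertex before distance $H$, the smallest height of a triangle of $T$. As the arc ends at a vertex, it has length at least $H$. So $P$ has length at least $wH$, and $w\le r$.

(c) By Lemma~\ref{lem:spokes}(a) and (b), any flip changes the winding of a triangulation by at most $1$. It remains to show that $w\le3/2$ if $T$ is Delaunay. In this case the open circumdisk of each triangle is immersed in $S\setminus V$~\cite[Section~2]{bs}. So the geodesic leaving $u$ in direction $\xi$ meets no vertex before distance $\chi(\xi)$. Suppose that $w>3/2$. By Lemma~\ref{lem:spokes}(a) all spokes have $|\Delta\psi|>\omega/2$. Choose $k$ with $|\psi_k|\le\omega/2$. Then $v_k$ is reached from $u$ by a traversal, of direction $\xi_k$, and $\chi(\xi_k)\le\rho(\xi_k)$. So the score of $T$ is at least $\sigma(\xi_k)$. By Lemma~\ref{lem:spokes}(c) some spoke has $|\Delta\psi|\le\omega/2$, a contradiction.
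\end{proof}

\section{Appendix: proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
On the torus $\mathbb R^2/(m\mathbb Z\times\mathbb Z)$, let $U_j$ be the triangulation that has, at every integer point, edges with vectors $(1,0)$, $(j,1)$, and $(j+1,1)$. For $j\ge1$ each of the $m$ edges with vector $(j+1,1)$ is opposite to two obtuse angles, and flipping them all gives $U_{j-1}$. So $U_{km}$ admits $km^2$ Delaunay flips. Its triangles have area $1/2$ and sides $O(km)$, so its aspect ratio is $O(k^2m^2)$. A shortest path lifts to a segment of horizontal extent at most $m/2$ and of vertical extent at most $1/2$. Such a segment crosses $O(k)$ lifts of any edge.
\end{proof}

For (b), two groups of $m$ thin triangles travel through $k$ rhombi. They pass each other in every rhombus, which takes $m^2$ flips each time.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
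\emph{The polygons.} Let $\beta_i=4^{i-k-1}$ and $\alpha_i=\frac32\beta_i$, so that $\beta_{i+1}=\beta_i+2\alpha_i$. Let $\ell=c\,4^{-k}$ for a small absolute constant $c>0$. For $1\le i\le k$, let $Q_i$ be the rhombus $b_m\,x\,d_m\,z$ with unit sides in which $x$ and $z$ are seen from $b_m$ in the directions $-\alpha_i$ and $\alpha_i$. Place equally spaced points $b_m,b_{m-1},\dots,b_0$ on the segment of length $\ell$ that leaves $b_m$ in direction $-\alpha_i-\beta_i$. Let $d_j$ be the reflection of $b_j$ in the center of $Q_i$. Let $P_i$ be the polygon $b_m\cdots b_0\,x\,d_m\cdots d_0\,z$. Its \emph{initial} triangulation consists of the two halves of $Q_i$, separated by $b_md_m$, and of the $2m$ \emph{needles} $b_{j-1}b_jx$ and $d_{j-1}d_jz$.

Starting from the initial triangulation of $P_i$, we perform the following flips. We omit the index $i$, and we give the two angles opposite to each flipped edge up to an error $O(\ell)$.
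\begin{enumerate}
\item For $j=m,\dots,1$, flip $b_jx$ to $b_{j-1}d_m$. Then, for $j=m,\dots,1$, flip $d_jz$ to $d_{j-1}b_m$. The opposite angles are $\pi-\beta$ and $\alpha$.
\item For $j'=m,\dots,1$, and for $j=m,\dots,1$, flip $b_jd_{j'}$ to $b_{j-1}d_{j'-1}$. Both opposite angles are $\pi-\alpha-\beta$.
\item For $j=m,\dots,1$, flip $b_jd_0$ to $b_{j-1}z$. Then, for $j=m,\dots,1$, flip $d_jb_0$ to $d_{j-1}x$. The opposite angles are $\pi-\alpha-\beta$ and $\pi-2\alpha$.
\end{enumerate}
Since $4^{-k}\le\beta\le1/4$, these are all Delaunay flips if $c$ is small enough. Step 2 has $m^2$ flips. The \emph{final} triangulation of $P_i$ contains the triangles $b_{j-1}b_jz$ and $d_{j-1}d_jx$.

\emph{The surface.} Take $P_1$ with its initial triangulation, and take $Q_2,\dots,Q_k$, each with its diagonal $b_md_m$. For $i<k$, glue the side $b_mz$ of $Q_i$ to the side $b_mx$ of $Q_{i+1}$, and the side $d_mx$ of $Q_i$ to the side $d_mz$ of $Q_{i+1}$, matching the endpoints in the order written. Double the resulting orientable surface along its boundary. This gives a closed surface with $4(m+k)$ triangles. The longest edge has length $\Theta(1)$ and the smallest height is $\Theta(\ell\beta_1/m)$, so the aspect ratio is $\Theta(16^km)$.

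In $P_i$ the side $b_mz$ has length $1$ and makes the angle $\beta_i+2\alpha_i=\beta_{i+1}$ with $b_mb_0$. So the triangles $b_{j-1}b_jz$ of the final triangulation of $P_i$ are congruent to the needles $b_{j-1}b_jx$ of $P_{i+1}$, and they are attached to $Q_{i+1}$ in the same way. The same holds on the side of $d_m$. Once the flips of $P_i$ are done, these $2m$ triangles and $Q_{i+1}$ therefore form $P_{i+1}$ with its initial triangulation. We can thus treat $P_1,\dots,P_k$ in turn, with more than $km^2$ flips in total.

\emph{The happiness.} Each triangle of the input has exactly one corner named $x$ or $z$. The distances to these corners agree along the glued sides, so they define a $1$-Lipschitz function on the surface. Along each edge incident to such a corner, this function grows at unit speed. So these edges are shortest paths.

Next consider the function equal to $\min(1,|\cdot-b_m|)$ on the rhombi and on the needles $b_{j-1}b_jx$, and to $1$ on the other needles. It is well defined, because in each rhombus the sides incident to $d_m$ are at distance at least $1$ from $b_m$. It shows in the same way that the edges $b_{j-1}b_j$ and the lower halves of the diagonals are shortest paths. By symmetry so are the edges $d_{j-1}d_j$ and the upper halves of the diagonals. Every edge thus consists of at most two shortest paths. Two shortest paths cross at most once away from the vertices, so the segment-happiness is $O(1)$.
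\end{proof}

\end{document}
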